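# Optimal higher-order squeezing in hybrid coherent states

Claude

*Autonomous unpublished manuscript*

**Abstract.** A hybrid coherent state (HCS) superposes a coherent state and its photon-added versions. We determine how much Hong–Mandel squeezing of order $2n$ such states can carry. With one added photon we give exact conditions for squeezing and antibunching at every order, and show that the best noise ratio saturates at $0.266$. With up to $r$ added photons, $r$ even, the best ratio is $1/\binom{n+r/2}{n}$ up to absolute constants, uniformly in $n$ and $r$. We also construct HCS in which two conjugate quadratures are both squeezed to $\sqrt{2n}\,(0.6923\ldots)^n$ of the coherent-state level, and prove that asymptotically no quantum state does better. This gives the large-order asymptotics of the best constant in the higher-moment uncertainty relation.

## 1 Introduction

Photon addition is one of the simplest ways to make laser light nonclassical [1]. Turek, Aishan and Islam [2] superposed a coherent state (CS) with the single-photon-added coherent state and called the result a hybrid coherent state. Giri and Sen [3] then examined its Hong–Mandel squeezing [4] and higher-order antibunching [5]. They derived moment formulas and plotted the three lowest orders, where both effects appear and deepen with the order. Similar studies exist for other photon-added states [6,7]. These works do not determine how deep the squeezing can become, or how many added photons a given depth requires.

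A related question is how far two conjugate quadratures $X,Y$ can be squeezed together. The answer is governed by the lowest eigenvalue $\eta_n$ of $X^{2n}+Y^{2n}$. Lynch and Mavromatis [8] found numerically that simultaneous fourth-order squeezing is possible, and Shchukin and van Loock [9] computed $\eta_n$ for $2n\le12$. Song [10] recorded the bounds $2^{1-n}\le\eta_n\le2^{1-n}(2n-1)!!$ and left the asymptotic behaviour open. Dodonov's 2026 review [11] reports that no good analytical bounds are known beyond second moments.

Here we treat both questions at arbitrary order. The main results are Theorem 2, on the best squeezing available from $r$ added photons, and Theorem 3, on the best simultaneous squeezing available from any state.

Section 2 defines the states and Section 3 recalls how they can be prepared. Section 4 deals with squeezing and Section 5 with antibunching. Section 6 concludes.

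## 2 Hybrid coherent state

An HCS of degree $r$ is a state proportional to $P(a^\dagger)|\alpha\rangle$, where $P$ is a polynomial of degree at most $r$. If $D(\alpha)$ is the displacement operator, then

$$P(a^\dagger)|\alpha\rangle=D(\alpha)|\phi\rangle,\qquad |\phi\rangle=P(a^\dagger+\alpha^*)|0\rangle. \tag{1}$$

We call $|\phi\rangle$ the core. For every $\alpha$, it can be any superposition of $|0\rangle,\dots,|r\rangle$.

The state of Refs. [2,3] has degree one. For $0\le\epsilon<1$,

$$\sqrt\epsilon\,|\alpha\rangle+\sqrt{1-\epsilon}\,e^{i\varphi}a^\dagger|\alpha\rangle\ \propto\ D(\alpha)\big(\gamma|0\rangle+|1\rangle\big),\qquad \gamma=\alpha^*+\sqrt{\tfrac{\epsilon}{1-\epsilon}}\,e^{-i\varphi}. \tag{2}$$

## 3 Possible experimental generation

A cross-Kerr scheme for the state (2) is described in Refs. [2,3]. For higher degree, factor $P$ into linear terms and use $a^\dagger-z=D(z^*)a^\dagger D(z^*)^\dagger$. Any HCS of degree $r$ then results from at most $r$ heralded photon additions separated by displacements. This is the scheme of Dakna et al. [12]. The polynomials needed below are all explicit.

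## 4 Higher-order squeezing

Let $X_\psi=(a^\dagger e^{i\psi}+ae^{-i\psi})/\sqrt2$, with $X=X_0$ and $Y=X_{\pi/2}$. Define

$$R_n(\psi)=\frac{\langle(\Delta X_\psi)^{2n}\rangle}{V_n},\qquad V_n=\frac{(2n-1)!!}{2^n}=\frac{\Gamma(n+\frac12)}{\sqrt\pi}. \tag{3}$$

Here $V_n$ is the CS value, so squeezing of order $2n$ means $R_n(\psi)<1$ [4]. The quantity plotted in Ref. [3] is $V_n(R_n-1)$. It can grow merely because $V_n$ does, so we compare orders through $R_n$. Displacements do not change $R_n$, so only the core matters.

### 4.1 One added photon

For the state (2), put $s=1/(1+|\gamma|^2)$, $\theta=\psi+\arg\gamma$ and $\mu=2\sqrt{s(1-s)}\cos\theta$.

**Theorem 1.** *For the state (2),*

$$R_n(\psi)=1+\sum_{j=1}^n\binom nj\frac{\mu^{2j-2}}{(2j-3)!!}\,(2js-\mu^2). \tag{4}$$

*(a) If $\cos^2\theta\le\frac12$, there is no squeezing of any order. In particular, two conjugate quadratures are never both squeezed.*

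*(b) If $\cos^2\theta>\frac12$, squeezing of order $2n$ occurs exactly when $s<s_n(\theta)$. The thresholds $s_n(\theta)$ decrease strictly to zero as $n$ grows.*

*(c) As $n\to\infty$, the infimum of $R_n$ over these states tends to $u\sqrt{u^2-4}/4\approx0.266$, where $u>0$ solves $u\tanh u=2$.*

*Proof.* Let $Z$ be a standard normal variable. In the core state, $\sqrt2X_\psi$ has mean $\mu$ and density $1+\mu z+s(z^2-1)$ relative to the law of $Z$. Put

$$m(\mu)=\frac{\mathbb E(Z-\mu)^{2n}}{(2n-1)!!}=\sum_{j=0}^n\binom nj\frac{\mu^{2j}}{(2j-1)!!}.$$

Gaussian integration by parts gives $R_n=m-\mu m'+sm''$, which is Eq. (4).

If $\cos^2\theta\le\frac12$ or $s\ge\frac12$, then $\mu^2\le2s$ and every term of the sum is nonnegative. This proves (a).

Now let $\cos^2\theta>\frac12$. On $0<s\le\frac12$, each term of $(R_n-1)/s$ increases with $s$, and the sum is negative as $s\to0$. This gives the threshold. In $(R_n-1)/n$, the $j=1$ term does not depend on $n$, while the other terms are positive and grow without bound in $n$. This proves (b).

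For (c), put $u^2=2n\mu^2$. Since $s\ge\mu^2/4$,

$$R_n\ge h_n(u):=1+\sum_{j\ge1}\frac{j!}{n^j}\binom nj\frac{(2j-1)(j-2)}{2\,(2j)!}\,u^{2j}.$$

The only negative term is $-u^2/4$. So $h_n$ increases with $n$ to $h(u)=(1+u^2/4)\cosh u-u\sinh u$. As $h_3(u)\to\infty$ for large $u$, we get $\min h_n\to\min h$. Conversely, take $\theta=0$ and the small root $s$ of $4s(1-s)=u^2/2n$. Then $R_n\to h(u)$. Finally, $h'(u)=\frac u4(u\sinh u-2\cosh u)$ locates the minimum. ∎

Thus the deepening seen at low orders does not continue. A fixed state (2) is squeezed at only finitely many orders, and retuning it at each order gives a finite limiting depth.

### 4.2 Any number of added photons

Let $R_n^{(r)}$ be the infimum of $R_n(\psi)$ over all HCS of degree $r$. Binomial coefficients with half-integer entries are defined through the gamma function.

**Theorem 2.** *There is an absolute constant $c_0>0$ such that, for all $n,r\ge1$,*

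$$\frac{c_0}{\binom{n+r/2}{n}}\ \le\ R_n^{(r)}\ \le\ \frac{2}{\binom{n+\lfloor r/2\rfloor}{n}}. \tag{5}$$

*The upper bound holds for the quadrature $X$ of the HCS with core*

$$|\phi\rangle\propto\sum_{j=0}^{d}\binom{n+d-j}{n}\frac{(-a^{\dagger2}/2)^j}{j!}\,|0\rangle,\qquad d=\lfloor r/2\rfloor. \tag{6}$$

For even $r$ the two sides of (5) agree up to a constant. For odd $r$ they differ by a further factor of at most $\sqrt{1+2n/r}$.

*Proof of the upper bound.* Put $B_j=\binom{n+d-j}{n}$ for $j\le d$ and $B_j=0$ otherwise, and let $\omega_j=4^{-j}\binom{2j}{j}$. We use the standard Laguerre identities [13]

$$L_d^{(n+1/2)}=\sum_{j=0}^dB_jL_j^{(-1/2)}=\sum_{k=0}^dL_k^{(n-1/2)},\qquad L_j^{(-1/2)}(0)=\omega_j.$$

By the first expansion, the state (6) has wave function proportional to $L_d^{(n+1/2)}(x^2)e^{-x^2/2}$. This function is even and has squared norm $\sqrt\pi\sum_jB_j^2\omega_j$. By the second expansion and orthogonality, its unnormalized $2n$-th moment is

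$$\sum_{k=0}^d\frac{\Gamma(n+k+\frac12)}{k!}=\Gamma(n+\tfrac12)L_d^{(n+1/2)}(0)=\Gamma(n+\tfrac12)\sum_jB_j\omega_j.$$

Hence

$$R_n(0)=\frac{\sum_jB_j\omega_j}{\sum_jB_j^2\omega_j}. \tag{7}$$

For $j\le d$ we have $B_j/B_0=\prod_{i=1}^n\big(1-\frac j{d+i}\big)$, so $B_j^2\ge B_0B_{2j}$. Both $B_j$ and $\omega_j$ are nonincreasing. Therefore

$$\sum_jB_j^2\omega_j\ge B_0\sum_jB_{2j}\omega_{2j}\ge\frac{B_0}2\sum_jB_j\omega_j,$$

and $R_n(0)\le2/B_0$. ∎

The lower bound must cover cores without any symmetry, whose mean is not zero. Theorem 1 shows that this freedom matters, since all the squeezing there comes from the shifted mean. We first prove an inequality that holds about an arbitrary centre, using Szegő's Hardy-space method [13].

From now on put $d=r/2$, $p=\sqrt{n+d}$, $q=\sqrt d$, $y_\pm=p\pm q$, and

$$M_0=\Big(\frac ne\Big)^n\frac{n^nd^d}{(n+d)^{n+d}}\sqrt{\frac{nd}{n+d}}.$$

By Stirling's formula, $M_0$ equals $V_n/\binom{n+d}{n}$ up to absolute constants.

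**Lemma.** *Let $\tilde f(x)=T(x)e^{-x^2/2}$, where $T$ is a polynomial of degree at most $r$. For any real $x_0$, put $H(y)=|\tilde f(x_0+y)\tilde f(x_0-y)|$. Then*

$$\int_{|y|\le y_-/2}H\,dy\le\frac{2W}{\sqrt\pi\,M_0},\qquad W:=\int_{y_-\le|y|\le y_+}y^{2n}H\,dy. \tag{8}$$

*Proof.* We can write $H(y)=|G(y^2)|e^{-y^2}$ with $G$ a polynomial of degree at most $r$. Put $u(\zeta)=(p-q\zeta)(p-q/\zeta)$ and consider the entire function

$$F(\zeta)=\frac{pq}2\,\zeta^rG(u(\zeta))\,(1-\zeta^2)(p-q\zeta)^{2n-1}e^{2pq\zeta-p^2-q^2}.$$

As $\zeta=e^{it}$ goes round the circle, $y=\sqrt u=|p-q\zeta|$ covers $[y_-,y_+]$ twice, with $|dy|=pq|1-\zeta^2|\,dt/2y$. Hence $\int_0^{2\pi}|F(e^{it})|\,dt=W$. Cauchy's formula applied to $w\mapsto F(w)(1-\zeta w)$ then gives

$$(1-\zeta^2)|F(\zeta)|\le W/2\pi\qquad(0\le\zeta<1).$$

As $\zeta$ increases from $\zeta_0=q/p$ to $1$, the variable $u=y^2$ increases from $0$ to $y_-^2$. In this range the inequality reads

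$$H(y)\,U(\zeta)\,e^{\Theta(\zeta)}\le\frac W{2\pi},\qquad U=\frac{pq}2\,\frac{(1-\zeta^2)^2}{p-q\zeta},$$

$$\Theta=2d\ln\zeta+2n\ln(p-q\zeta)+2pq\zeta-p^2-q^2+u.$$

Direct calculation, using $n=p^2-q^2$ and $d=q^2$, gives

$$U(\zeta_0)e^{\Theta(\zeta_0)}=\frac{M_0\sqrt n}{2p},\qquad \frac{d\Theta}{du}=\frac{p+q\zeta}{p-q\zeta}\ge\frac{p^2}n.$$

Also $y_-^2-u=pq(1-\zeta)^2/\zeta$. For $|y|\le y_-/2$ this implies $(1-\zeta)^2\ge\frac12(1-\zeta_0)^2$, and so $U(\zeta)\ge\frac12U(\zeta_0)$. Thus

$$H(y)\le\frac{2Wp}{\pi M_0\sqrt n}\,e^{-p^2y^2/n}\qquad(|y|\le y_-/2).$$

Integrating gives (8). ∎

*Proof of the lower bound in Theorem 2.* Phase rotations preserve the degree, so take $\psi=0$. The normalized wave function of the core is $f(x)=Q(x)e^{-x^2/2}$ with $\deg Q\le r$. Let $\bar x$ be its mean and $M=\int(x-\bar x)^{2n}|f|^2dx$. We must bound $M/M_0$ below by an absolute constant. So we may assume $M\le\delta M_0$, where $\delta$ is a small absolute constant fixed in Step 1.

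*Step 1: localization.* With $t=q/p$ we have $t^{2d}\le e^{-nt^2}$ and $(1+t)^2\le2e^{t^2}$. Since $y_-=n/(p+q)$,

$$\frac{M_0}{y_-^{2n}}=e^{-n}(1+t)^{2n}t^{2d}\sqrt{\frac{nd}{n+d}}\le\sqrt n\,\Big(\frac2e\Big)^n.$$

Put $L=0.9\,y_-$ and $\mathcal I=[\bar x-L,\bar x+L]$. Because $0.81e>2$, we can fix $\delta$ so that $M/L^{2n}\le1/(20n)$ for all $n$ and $r$.

Markov's inequality then gives $\int_{\mathcal I}|f|^2\ge19/20$. It also bounds the first absolute moment about $\bar x$ outside $\mathcal I$ by $L/(20n)$. Hence the mean $x_0$ of $|f|^2$ conditioned on $\mathcal I$ satisfies $|x_0-\bar x|\le L/(19n)$. Consequently,

$$|x-x_0|\ge y_-\quad\Longrightarrow\quad x\notin\mathcal I\ \text{ and }\ (x-x_0)^{2n}\le2(x-\bar x)^{2n}. \tag{9}$$

*Step 2: a log-concave majorant.* For each zero $z$ of $Q$, let $\ell$ be the real affine function that equals $|x-z|$ at both ends of $\mathcal I$. It is positive inside $\mathcal I$, its slope satisfies $|\ell'|\le1$, and

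$$|x-z|^2-\ell(x)^2=(1-\ell'^2)\big[(x-\bar x)^2-L^2\big].$$

Replace every factor $x-z$ of $Q$ by its $\ell$. This produces $\tilde f=Te^{-x^2/2}$ with $\deg T\le r$, such that $|\tilde f|\ge|f|$ on $\mathcal I$ and $|\tilde f|\le|f|$ outside. Moreover, $g=|\tilde f|^2$ is log-concave on $\mathcal I$.

Apply the Lemma to $\tilde f$ with centre $x_0$. By the arithmetic–geometric mean inequality and (9),

$$W\le\int_{|x-x_0|\ge y_-}(x-x_0)^{2n}g\,dx\le2M. \tag{10}$$

*Step 3: use of the mean.* This step is a one-dimensional relative of the Milman–Pajor symmetrization inequality [14]. Let $b\le L$ be the largest number such that $[x_0-b,x_0+b]\subset\mathcal I$ and $g\ge g(x_0)/e$ on that interval. By log-concavity, $g\le e\,g(x_0)$ there as well.

At one end of the interval, say $x_0+b$, either $\mathcal I$ ends or $g=g(x_0)/e$. In both cases $g(x_0+y)\le g(x_0)e^{-y/b}$ whenever $y>b$ and $x_0+y\in\mathcal I$. Since $x_0$ is the conditional mean,

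$$\frac{19}{20}\le\int_{\mathcal I}\Big(1+\frac{x-x_0}b\Big)|f|^2dx\le\int_{\mathcal I\cap\{x\ge x_0-b\}}\Big(1+\frac{x-x_0}b\Big)g\,dx\le\Big(2e+\frac3e\Big)b\,g(x_0).$$

The last bound is less than $7b\,g(x_0)$. On the other hand, $H(y)\ge g(x_0)/e$ for $|y|\le b/2$, and $b/2\le y_-/2$. Combining this with (8) and (10),

$$\frac{19}{140\,e}\le\frac{b\,g(x_0)}e\le\frac{4M}{\sqrt\pi\,M_0}.$$

So $M\ge M_0/50$. Without the initial assumption, $M\ge\min(\delta,1/50)\,M_0$. ∎

Theorem 2 has three direct consequences.

- A second photon removes the saturation of Theorem 1. For $r=2$, Eq. (7) gives $R_n=(n+\frac32)/[(n+1)^2+\frac12]$, which tends to zero.
- For fixed even $r$, the optimum is of exact order $n^{-r/2}$.
- If $r/2n\to\rho>0$, then $-\frac1n\ln R_n^{(r)}\to(1+\rho)\ln(1+\rho)-\rho\ln\rho$. If $r/n\to0$, the limit is zero. So exponentially deep squeezing requires a number of added photons proportional to the order, and that number suffices.

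### 4.3 Both quadratures together

The exclusion in Theorem 1(a) is special to degree one. Consider the degree-two state

$$\big(1+ta^\dagger+\tfrac12t^2a^{\dagger2}\big)|{-t}\rangle\propto\big(1-\tfrac16t^3a^{\dagger3}+\tfrac18t^4a^{\dagger4}+O(t^5)\big)|0\rangle.$$

For fixed $n$ and small complex $t$, it has $R_n(\psi)=1+n(n-1)\,\mathrm{Re}(t^4e^{-4i\psi})+O(|t|^6)$. When $t^4<0$ and $n\ge2$, both $X$ and $Y$ are squeezed. We now find the largest possible effect.

Let $A=1.28242\ldots$ be the Glaisher–Kinkelin constant, and put

$$\kappa=\frac{2^{7/3}e}{A^{12}}=0.6923\ldots,\qquad \mathcal K=\tfrac12(a^{\dagger2}-a^2),$$

$$\xi_N(z)=\prod_{k=0}^{N-1}\ \prod_{m=(2k+1)n+1}^{(2k+2)n-1}\Big(1-\frac{z^2}{(2m+\frac12)^2}\Big). \tag{11}$$

**Theorem 3.** *With absolute implied constants, the following hold.*

*(a) Every state, pure or mixed, satisfies $\sqrt{R_n(0)R_n(\pi/2)}\ge\sqrt{2n}\,\kappa^n\,[1-O(1/n)]$.*

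*(b) For each $N\ge1$, the HCS of degree $4N(n-1)$ with core $\xi_N(\mathcal K)|0\rangle$ satisfies*

$$R_n(0)=R_n(\pi/2)\le\sqrt{2n}\,\kappa^n\,e^{n/(8N)}\,[1+O(1/n)].$$

*(c) The lowest eigenvalue of $X^{2n}+Y^{2n}$ is*

$$\eta_n=4\sqrt n\,\Big(\frac{2^{7/3}\,n}{A^{12}}\Big)^n[1+O(1/n)]. \tag{12}$$

*Proof.* Any state with finite moments can be displaced to zero mean and then squeezed until its two moments are equal. Neither operation changes the product of the central moments. Hence

$$\sqrt{R_n(0)R_n(\pi/2)}\ge\eta_n/(2V_n). \tag{13}$$

To bound $\eta_n$ from below it suffices to consider finite Fock superpositions of definite parity, because these span a dense subspace of the form domain and the operator commutes with parity. Each such state is $|\phi\rangle=\xi(\mathcal K)|j\rangle$, with $\xi$ a polynomial and $j\in\{0,1\}$. Put $\nu=j+\frac12$ and $z_m=2m+\nu$.

*Step 1: Mellin representation.* We use the classical Mellin transform of Hermite functions (see [15]). On wave functions, $\mathcal K=-(x\partial_x+\frac12)$. The transform $f\mapsto\int_0^\infty f(x)x^{z-1/2}dx$ turns $\mathcal K$ into multiplication by $z$. It sends $x^je^{-x^2/2}$ to $2^{(\nu+z)/2-1}\Gamma(\frac{\nu+z}2)$. The phase rotation taking $X$ to $Y$ changes the sign of $\mathcal K$. Plancherel's theorem therefore gives

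$$\|\phi\|^2=\int|\xi(i\tau)|^2w_0\,d\tau,\quad \|X^n\phi\|^2=\int|\xi(n+i\tau)|^2w_n\,d\tau,\quad \|Y^n\phi\|^2=\int|\xi(-n+i\tau)|^2w_n\,d\tau. \tag{14}$$

The integrals run over the real line, $\int w_0\,d\tau=1$, and

$$w_\sigma(\tau)=\frac{2^{\nu+\sigma}}{4\pi\Gamma(\nu)}\Big|\Gamma\Big(\frac{\nu+\sigma+i\tau}2\Big)\Big|^2=w_\sigma(0)\prod_{m\ge0}\Big(1+\frac{\tau^2}{(z_m+\sigma)^2}\Big)^{-1}.$$

*Step 2: factorization of the weight.* Let $\mathcal B$ be the union of the integer blocks $(2k+1)n\le m<(2k+2)n$, for $k\ge0$. Define

$$E(z)=\prod_{m\in\mathcal B}\Big(1-\frac{z^2}{z_m^2}\Big),\qquad \Lambda=w_n(0)E(n)^2.$$

For $b>n$,

$$\Big|1-\frac{(n+i\tau)^2}{b^2}\Big|^2=\Big(1-\frac{n^2}{b^2}\Big)^2\Big(1+\frac{\tau^2}{(b-n)^2}\Big)\Big(1+\frac{\tau^2}{(b+n)^2}\Big). \tag{15}$$

Now $z_m-n=z_{m-n}+n$, and the sets $\mathcal B$ and $\mathcal B-n$ partition the nonnegative integers. Taking the product of (15) over $b=z_m$, $m\in\mathcal B$, gives

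$$w_n(\tau)=\Lambda\,|E(\pm n+i\tau)|^{-2}. \tag{16}$$

*Step 3: lower bound.* In the strip $|\mathrm{Re}\,z|\le n$, with $\tau=\mathrm{Im}\,z$, we have $|E(z)|\ge\prod_{m\in\mathcal B}[1+(\tau^2-n^2)/z_m^2]$. This is positive and grows faster than any power of $\tau$. So $F=\xi/E$ is holomorphic and bounded in the strip.

For real $\tau_0$, integrate $F(z)/\sin[\pi(z-i\tau_0)/4n]$ round the strip. The only pole is at $i\tau_0$. On each boundary line the squared modulus of the sine is $\frac12\cosh[\pi(\tau-\tau_0)/2n]$, and its reciprocal integrates to $4n$. The residue theorem and the Cauchy–Schwarz inequality give

$$8n\,|F(i\tau_0)|^2\le\int\big(|F(n+i\tau)|^2+|F(-n+i\tau)|^2\big)\,d\tau.$$

With (14) and (16), this yields

$$\|X^n\phi\|^2+\|Y^n\phi\|^2\ge\frac{8n\Lambda}{J}\,\|\phi\|^2,\qquad J=\int E(i\tau)^2w_0(\tau)\,d\tau. \tag{17}$$

We claim that $J=1+O(1/n)$. Put $\ell_k=\sum_{kn\le m<(k+1)n}\ln(1+\tau^2/z_m^2)$. Then

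$$E(i\tau)^2w_0(\tau)=w_0(0)\exp\big(-\ell_0+\ell_1-\ell_2+\cdots\big).$$

The function $b\mapsto\ln(1+\tau^2/b^2)$ is convex and decreases to zero, so $\ell_0-\ell_1+\ell_2-\cdots\ge\ell_0/2$. For $n\ge4$ it follows that $E(i\tau)^2w_0(\tau)\le C(1+|\tau|)^{-4}$ with $C$ absolute. Also

$$0\le1-E(i\tau)^{-2}\le2\tau^2\sum_{m\ge n}z_m^{-2}=O(\tau^2/n).$$

Since $J-1=\int E^2w_0\,(1-E^{-2})\,d\tau$, the claim follows.

*Step 4: upper bound.* Take $j=0$ and $\xi=\xi_N$. The state is even, so both means vanish. The polynomial is even, so the two moments in (14) are equal. Moreover $\|\phi\|\ge1$, because $\xi_N(i\tau)\ge1$. By (16),

$$\|X^n\phi\|^2=\Lambda\int|(E/\xi_N)(n+i\tau)|^{-2}\,d\tau.$$

The quotient $E/\xi_N$ has two groups of factors.

The first group consists of the first factor of each block, with zeros at $\pm(b_k+\frac12)$, where $b_k=2n(2k+1)$. By (15), such a factor has modulus at least $|1-(n+i\tau')^2/b_k^2|$, where $\tau'=\tau/(1+\frac1{2n})$. Since $\prod_k(1-z^2/b_k^2)=\cos(\pi z/4n)$, the inverse squared modulus of this group integrates to at most $4n(1+\frac1{2n})=4n+2$.

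The second group consists of the remaining factors of the blocks with $k\ge N$. By (15), its inverse squared modulus is at most

$$\exp\Big(2\sum_{k\ge N}\frac{n}{4(2k+1)^2-1}\Big)\le\exp\Big(\frac n8\sum_{k\ge N}\frac1{k(k+1)}\Big)=e^{n/(8N)}.$$

Therefore

$$\langle X^{2n}\rangle=\langle Y^{2n}\rangle\le(4n+2)\,\Lambda\,e^{n/(8N)}. \tag{18}$$

*Step 5: evaluation of $\Lambda$.* Put $\chi(v)=\ln(1-1/4v^2)$, so that $\ln E(n)=\sum_{m\in\mathcal B}\chi\big((m+\nu/2)/n\big)$. Apply the midpoint rule to each block. Since $\chi''(v)=O(v^{-4})$, the errors are summable, and

$$\ln E(n)=nI+\frac{\nu-1}2\sum_{k\ge0}[\chi(2k+2)-\chi(2k+1)]+O(1/n),\qquad I=\sum_{k\ge0}\int_{2k+1}^{2k+2}\chi\,dv.$$

By the product formulas for sine and cosine at $\pi/4$, the sum in the middle term equals $\ln(4/\pi)$.

To find $I$, put $\Omega(v)=v\ln v$. An antiderivative of $\chi$ is $\Omega(v-\frac12)+\Omega(v+\frac12)-2\Omega(v)$. So the first $l$ terms of $I$ add up to

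$$\Omega(2l+\tfrac12)-\Omega(\tfrac12)-2\sum_{v=1}^{2l}(-1)^v\Omega(v).$$

The constant $A$ is defined by $\sum_{v\le l}\Omega(v)=(\frac{l^2}2+\frac l2+\frac1{12})\ln l-\frac{l^2}4+\ln A+o(1)$. It follows that

$$\sum_{v=1}^{2l}(-1)^v\Omega(v)=(l+\tfrac14)\ln(2l)-\tfrac13\ln2+3\ln A+o(1).$$

Hence $I=\frac12+\frac76\ln2-6\ln A$, that is, $e^{2I}=\kappa$. Using Stirling's formula for $w_n(0)$, we obtain

$$\Lambda=\frac{\Gamma(n+\nu)}{\Gamma(\nu)}\,\frac{(4/\pi)^{\nu-1}}{\sqrt{2\pi n}}\,\kappa^n\,[1+O(1/n)].$$

For even states this says $4n\Lambda=\sqrt{2n}\,V_n\kappa^n[1+O(1/n)]$. For odd states $\Lambda$ is larger by a factor of order $n$.

Equations (13) and (17) now give (a), and (18) gives (b). Letting $N\to\infty$ in (18) gives the matching upper bound on $\eta_n$. Since $V_n=\sqrt2\,(n/e)^n[1+O(1/n)]$, we obtain (c). ∎

With $N=1$, the $4(n-1)$ added photons already squeeze both quadratures to $O(0.785^n)$. By Theorem 2, exponential depth is impossible with $o(n)$ photons. When $N/n\to\infty$, the states reach the bound (a) asymptotically, including its prefactor.

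The leading term of Eq. (12) equals $1.47$ at $n=2$ and $3.09$ at $n=3$. The numerical values reported in Ref. [10] are $1.40$ and $2.95$.

## 5 Higher-order antibunching

We use the Pathak–Garcia criterion [5],

$$g^{(k)}=\frac{\langle a^{\dagger k}a^k\rangle}{\langle a^\dagger a\rangle^k}<1,\qquad k\ge2.$$

If $\alpha=0$, then $g^{(k)}=0$ for all $k$ above the degree, so assume $\alpha\ne0$. For the state (2), put $Q(k)=|k+\alpha\gamma|^2+|\alpha|^2$ and $\lambda=Q(1)/Q(0)$.

**Theorem 4.** *For the state (2), $g^{(k)}=\lambda^{-k}Q(k)/Q(0)$. The orders $k\ge2$ with $g^{(k)}<1$ are:*

- *all $k$ from some value onwards, if $\mathrm{Re}(\alpha\gamma)>-\frac12$;*
- *none, if $\mathrm{Re}(\alpha\gamma)=-\frac12$;*
- *a finite, possibly empty, range $2\le k\le k_0$, if $\mathrm{Re}(\alpha\gamma)<-\frac12$.*

*The state is antibunched at every order if and only if*

$$1+\mathrm{Re}(\alpha\gamma)>\sqrt{\tfrac12+|\alpha|^2+[\mathrm{Im}(\alpha\gamma)]^2}. \tag{19}$$

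*In that case $g^{(k)}$ decreases strictly and exponentially with $k$.*

*Proof.* We have $(a+\alpha)^k(\gamma|0\rangle+|1\rangle)=\alpha^{k-1}[(\alpha\gamma+k)|0\rangle+\alpha|1\rangle]$. Hence $\langle a^{\dagger k}a^k\rangle=|\alpha|^{2k}Q(k)/Q(0)$, which gives the formula.

The three cases correspond to $\lambda>1$, $\lambda=1$ and $\lambda<1$. If $\lambda=1$, then $Q(k)-Q(0)=k(k-1)>0$. Otherwise the function $Q(t)-Q(0)\lambda^t$ has a nowhere vanishing third derivative, so it has at most three real zeros counted with multiplicity. Two of them are $t=0$ and $t=1$. Its sign for large $t$ then gives the classification.

It follows that antibunching at all orders is equivalent to $\lambda>1$ together with $Q(0)Q(2)<Q(1)^2$. Expanding these two conditions gives (19). Under (19), the quadratic $Q(t+1)-\lambda Q(t)$ is concave, zero at $t=0$ and negative at $t=1$. So it is negative for all $t\ge1$, which means $g^{(k+1)}<g^{(k)}$. ∎

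Condition (19) holds whenever $\alpha>0$ and $\varphi=0$. For those parameters the trend reported in Ref. [3] therefore persists at all orders. For other phases it can fail.

For a normalized core of degree $r$,

$$\langle a^{\dagger k}a^k\rangle=|\alpha|^{2k}\Big\|\sum_{l\le r}\binom kl\alpha^{-l}a^l\phi\Big\|^2,$$

and the last factor is a polynomial in $k$. Hence $(g^{(k)})^{1/k}\to|\alpha|^2/\langle a^\dagger a\rangle$. This limit is below one for every even core other than the vacuum, since then $\langle a^\dagger a\rangle=|\alpha|^2+\langle\phi|a^\dagger a|\phi\rangle$. So the squeezed states constructed in Theorems 2 and 3 are also antibunched, exponentially strongly, at all sufficiently high orders.

## 6 Conclusions

The higher-order squeezing of an HCS is controlled by the number of added photons. One photon gives a bounded depth in a single quadrature, with exact conditions for squeezing and antibunching at every order. An even number $r$ of photons gives the noise ratio $1/\binom{n+r/2}{n}$, which is optimal up to an absolute constant. With enough photons, explicit HCS asymptotically reach the limit $\sqrt{2n}\,\kappa^n$ that quantum mechanics imposes on two conjugate quadratures. This also settles the asymptotic question raised in Ref. [10].

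The constant $c_0$ has not been optimized, and for odd $r$ with $3\le r\ll n$ the two sides of Eq. (5) remain a factor of order $\sqrt{n/r}$ apart. All results concern ideal states. High moments depend on the far tails of the quadrature distribution, so losses, heralding rates and sample sizes would need a separate analysis before an experiment.
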